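\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{teoalpha}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
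\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\title{Albanese equivalence and abelian equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebraically trivial cycle is abelian equivalent to zero, in the sense of Samuel, if it is killed by every regular homomorphism to an abelian variety. Correspondences send zero-cycles with trivial Albanese class to such cycles, and for divisors and zero-cycles there are no others. We prove that there can be others, even modulo torsion, in every codimension $3\le i\le \dim X-1$, over any algebraically closed field that is transcendental over a global field. The basic examples are the differences of translates of the Ceresa cycle of a curve of genus four.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $d$ over an algebraically closed field $k$, and let $\A^i(X)\subseteq \CH^i(X)$ be the group of algebraically trivial cycle classes of codimension $i$. A homomorphism $\phi$ from $\A^i(X)$ to the points of an abelian variety $B$ is called regular if, for each pointed smooth projective variety $(T,t_0)$ and each $Z\in \CH^i(T\times X)$, the map $t\mapsto \phi(Z_t-Z_{t_0})$ is a morphism $T\to B$. Following Samuel \cite{samuel}, a class is abelian equivalent to zero if every regular homomorphism kills it. Such classes form a subgroup $\A^i_{\ab}(X)$. One source of them is built into the definition: if $\beta$ is a zero-cycle of degree zero on $T$ whose sum in the Albanese variety of $T$ vanishes, then $Z_*\beta$ is killed by every $\phi$. Sums of classes of this form are said to be Albanese equivalent to zero, and form a subgroup
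\begin{equation}\label{E:incl}
\A^i_{\Alb}(X)\subseteq \A^i_{\ab}(X).
\end{equation}

For $i=1$ and $i=d$, the theory of Picard and Albanese varieties shows that \eqref{E:incl} is an equality. Equality in general would be Abel's theorem for regular homomorphisms: every relation that they all satisfy would be visible on some parameter space. It would also identify the two natural algebraic candidates for a higher Picard group. One is assembled from the abelian varieties that parameterize cycles (compare \cite[\S 3]{ABV}), and the other is seen by the abelian varieties to which cycles map \cite{samuel, hsaito79, murre}. To our knowledge the question has remained open in every codimension $1<i<d$. We answer it in the negative for all of these but $i=2$.

\begin{teoalpha}[Corollary \ref{C:allcodim}]\label{thA}
Let $k$ be an algebraically closed field of transcendence degree at least $1$ over $\QQ$, or at least $2$ over $\FF_p$, and let $3\le i\le d-1$. Then there is an abelian variety $X$ of dimension $d$ over $k$, defined over $\QQ$ or over a subfield $\FF_p(t)$ respectively, such that the rank of $\A^i_{\ab}(X)/\A^i_{\Alb}(X)$ is the cardinality of $k$.
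\end{teoalpha}

We do not decide the case $i=2$, nor the case of the remaining fields. For $i=2$ over $\CC$, and for all $i$ over $\overline{\QQ}$, standard conjectures predict that \eqref{E:incl} is an equality modulo torsion; see Remark \ref{R:sharp}.
\medskip

The examples come from a very classical family of cycles. Let $C$ be a pointed curve, embedded in its Jacobian $J$, and let $\gamma=C-C^-$ be its Ceresa cycle. For a point $x$ of $J$, write $\gamma_x$ for the translate of $\gamma$ by $x$.

\begin{teoalpha}[Theorem \ref{T:main}, Proposition \ref{P:exist}]\label{thB}
Let $F$ be an infinite finitely generated field. There is a pointed curve $C$ of genus $4$ over $F$ such that, for every algebraically closed field $k\supseteq F$:
\begin{enumerate}
\item the class $\gamma_x-\gamma$ is abelian equivalent to zero for all $x\in J(k)$;
\item it is Albanese equivalent to zero for a Zariski dense set of $x\in J(k)$;
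\item no nonzero multiple of it is Albanese equivalent to zero if $x$ is not algebraic over $F$.
\end{enumerate}
\end{teoalpha}

Theorem \ref{thA} is deduced from Theorem \ref{thB} by taking products with elliptic curves. The same conclusions hold for a very general complex curve of genus $4$ (Remark \ref{R:verygeneral}). By (2) and (3), Albanese equivalence is not a closed condition in families. Hence the quotient $\A^3(J_k)/\A^3_{\Alb}(J_k)$ does not in general embed in any scheme compatibly with families of cycles (Corollary \ref{C:noscheme}).

Over $\CC$ the Abel--Jacobi map is regular, so that its kernel contains $\A^i_{\ab}(X)$, and much more is known about this larger group. Abel--Jacobi trivial cycles that do not come from Albanese kernels are measured by the higher Griffiths groups of S.~Saito \cite{ssaito}, which Ikeda \cite{ikeda} studied for generic Jacobians. Rosenschon and M.~Saito \cite{RS} showed that a second Abel--Jacobi invariant detects the product of a transcendental zero-cycle with a cycle whose first invariant is nonzero; see also \cite{GGP}. Our proof of Theorem \ref{thB}(3) is an $\ell$-adic form of their argument, combined with the coniveau argument familiar from the study of Griffiths groups.

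These methods do not tell whether a cycle lies in $\A^i_{\ab}(X)$. Murre \cite{murre} proved that the Abel--Jacobi map is the universal regular homomorphism for $i=2$, but for $i\ge 3$ the regular homomorphisms have not been classified. The Abel--Jacobi map is then not always universal \cite{OS}, and Kahn \cite[Conj.~1]{kahn} conjectures that on certain abelian fourfolds no universal one exists. More recently, Hernandez and Pelaez \cite{HP} have described $\A^i_{\ab}(X)$ in terms of mixed motives, and Chen and Hu \cite{CH} have studied a topologically defined group lying between the two sides of \eqref{E:incl} (see Remark \ref{R:closure}). The new point here is that one can do without a classification. On a family of translates, every regular homomorphism becomes a homomorphism of abelian varieties, so a single relation at a point of infinite order can force all of them to vanish on the whole family. In genus $4$ such a relation is obtained by comparing the identities of Colombo and van Geemen \cite{CvG} for the two trigonal pencils (Proposition \ref{P:twopencils}).

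\subsection*{Notation and conventions}
Unless stated otherwise, varieties and curves are smooth, projective and geometrically connected. The letter $k$ always denotes an algebraically closed field, and $F^{\alg}$ is the algebraic closure in $k$ of a subfield $F$. For a field $K$ we write $G_K$ for its absolute Galois group, and $\overline X$ for the base change of a $K$-variety $X$ to a separable closure. We fix a prime $\ell$ different from the characteristic. Representations are continuous and finite-dimensional over $\Ql$, and Galois cohomology is computed with continuous cochains.

Let $A$ be an abelian variety over $K$. For a cycle class $z$ on $A$ and $x\in A(K)$, we write $z_x$ for the translate of $z$ by $x$, and $z^-$ for $[-1]_*z$. The Kummer class of $x$ is denoted $\kappa(x)\in H^1(K,V_\ell A)$. If $K$ is finitely generated, then $A(K)$ is finitely generated by the Lang--N\'eron theorem, so $\kappa(x)=0$ if and only if $x$ is torsion. The filtration $\Fil^a$ on Chow groups and the $\ell$-adic Abel--Jacobi maps $\cl^a$ are recalled in Appendix \ref{S:AJ}.

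\section{Cup products over function fields}\label{S:cup}

We begin with two lemmas in Galois cohomology, for use in Section \ref{S:genus4}. The first is standard. The second is the counterpart in this setting of the non-vanishing theorem of \cite{RS}.

\begin{lem}\label{L:res}
Let $F'/F$ be a finitely generated extension of fields. Then the image of $G_{F'}\to G_F$ is open, and $H^1(F,L)\to H^1(F',L)$ is injective for every representation $L$ of $G_F$.
\end{lem}

\begin{proof}
The separable closure $F_1$ of $F$ in $F'$ is finite over $F$, and the image is $G_{F_1}$. Restriction from $F$ to $F_1$ is injective by corestriction, and inflation is injective on $H^1$.
\end{proof}

\begin{lem}\label{L:cup}
Let $S$ be a variety over a field $F$, with function field $K$. Let $x:S\to A$ be a morphism to an abelian variety over $F$, regarded also as a point of $A(K)$, and set $V=V_\ell A$. Let $L$ and $P$ be representations of $G_F$, with an equivariant pairing $\langle\ ,\ \rangle: L\otimes V\to P$. Assume that:
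\begin{enumerate}[(a)]
\item the map $x^*:V^\vee=H^1(\overline A,\Ql)\to H^1(\overline S,\Ql)$ has a $G_F$-equivariant left inverse;
\item the map $e:L\to V^\vee\otimes P$ adjoint to the pairing has a $G_F$-equivariant left inverse;
\item no nonzero vector of $P(-1)$ is fixed by an open subgroup of $G_F$.
\end{enumerate}
Then the map $H^1(F,L)\to H^2(K,P)$ given by $\nu\mapsto \nu\cup\kappa(x)$ is injective.
\end{lem}

\begin{proof}
Let $N$ be the kernel of the surjection $G_K\to G_F$. It is the absolute Galois group of the function field of $\overline S$, and it acts trivially on $L$, $V$ and $P$. Choose cocycles $\nu:G_F\to L$ and $\kappa:G_K\to V$ representing the two classes, and view $\nu$ as a cocycle on $G_K$ vanishing on $N$. The restriction of $\kappa$ to $N$ is the composition
\[
N\longrightarrow \pi_1(\overline S)\xrightarrow{\ x_*\ }\pi_1(\overline A)\longrightarrow V,
\]
and it satisfies $g\kappa(h)=\kappa(ghg^{-1})$ for $g\in G_K$ and $h\in N$.

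Suppose that the cup product vanishes. Then there is a continuous map $u:G_K\to P$ with
\begin{equation}\label{E:cob}
\langle \nu(g),g\kappa(h)\rangle=g\,u(h)-u(gh)+u(g)\qquad (g,h\in G_K).
\end{equation}
Taking $g\in N$, we find $u(gh)=u(g)+u(h)$ for all $h\in G_K$. In particular $u|_N$ is a homomorphism. It also follows that $u(gh)=u(ghg^{-1})+u(g)$ for $g\in G_K$ and $h\in N$. Substituting this in \eqref{E:cob}, and replacing $h$ by $g^{-1}hg$, gives
\begin{equation}\label{E:cob2}
g\,u(g^{-1}hg)-u(h)=\langle\nu(g),\kappa(h)\rangle\qquad(g\in G_K,\ h\in N).
\end{equation}

We claim that $u|_N$ factors through $\pi_1(\overline S)$. Let $I\subseteq N$ be an inertia group at a prime divisor of $\overline S$, and let $G_I\subseteq G_K$ be the corresponding decomposition group. Then $G_I$ normalizes $I$ and has open image in $G_F$. Since $\kappa$ vanishes on $I$, equation \eqref{E:cob2} shows that $u|_I$ is $G_I$-equivariant. Compact subgroups of $P$ are pro-$\ell$, so $u|_I$ factors through the maximal pro-$\ell$ quotient $\ZZ_\ell(1)$ of $I$. It therefore defines a vector of $P(-1)$ fixed by an open subgroup of $G_F$, and vanishes by (c). The claim now follows from purity of the branch locus.

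Thus $u|_N$ is an element $u_0$ of $\Hom(\pi_1(\overline S),P)=H^1(\overline S,\Ql)\otimes P$, and \eqref{E:cob2} reads
\[
g u_0-u_0=(x^*\otimes \operatorname{id}_P)\big(e(\nu(g))\big)\qquad (g\in G_F).
\]
Applying the left inverses of (a) and (b), we see that $\nu$ is a coboundary.
\end{proof}

\section{Abelian equivalence: relations among translates}\label{S:relations}

Here we set up the two equivalence relations and record their formal properties. We then give a criterion for all the translates of a cycle on an abelian variety to be abelian equivalent, and produce the relation to which the criterion will be applied. Throughout the section the base field $k$ is algebraically closed.

\subsection{Definition of the two relations}

\begin{dfn}[Abelian equivalence \cite{samuel}]\label{D:ab}
Let $X$ be a variety and $B$ an abelian variety. A homomorphism $\phi:\A^i(X)\to B(k)$ is \emph{regular} if, for every pointed variety $(T,t_0)$ and every $Z\in\CH^i(T\times X)$, the map $t\mapsto\phi(Z_t-Z_{t_0})$ is induced by a morphism $T\to B$. The group $\A^i_{\ab}(X)$ is the intersection of the kernels of all regular homomorphisms.
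\end{dfn}

\begin{dfn}[Albanese equivalence]\label{D:alb}
The group $\A^i_{\Alb}(X)$ is the subgroup of $\A^i(X)$ generated by the classes $Z_*\beta$, where $T$ is a variety, $Z\in\CH^i(T\times X)$, and $\beta$ is a zero-cycle of degree zero on $T$ with trivial image in $\Alb(T)$.
\end{dfn}

In the language of \cite{hsaito92, jannsen00}, Albanese equivalence is the adequate equivalence relation generated by the Albanese kernels.

\begin{rem}
Some authors test regularity on smooth parameter spaces that need not be projective. This can only enlarge $\A^i_{\ab}(X)$, so Theorems \ref{thA} and \ref{thB} hold with either convention.
\end{rem}

\begin{pro}\label{P:formal}
Let $X$ be a variety of dimension $d$.
\begin{enumerate}
\item We have $\A^i_{\Alb}(X)\subseteq\A^i_{\ab}(X)$.
\item Both groups are preserved by correspondences between varieties.
\item The two groups are equal for $i=1$ and for $i=d$.
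\end{enumerate}
\end{pro}

\begin{proof}
If $\phi$ is regular, the morphism $t\mapsto\phi(Z_t-Z_{t_0})$ factors through a homomorphism $\Alb(T)\to B$, which sends the class of $\beta$ to $\phi(Z_*\beta)$. This gives (1). For a correspondence $\Gamma$ we have $\Gamma_*Z_*\beta=(\Gamma\circ Z)_*\beta$. This formula also shows that $\phi\circ\Gamma_*$ is regular whenever $\phi$ is, and (2) follows. For (3), the maps to the Picard and Albanese varieties are regular. The first is injective, and the kernel of the second lies in $\A^d_{\Alb}(X)$, as one sees by taking $Z$ to be the diagonal.
\end{proof}

\subsection{Translates of a cycle}

Let $A$ be an abelian variety and let $z\in\CH^i(A)$. The pull-back $Z$ of $z$ under the map $A\times A\to A$, $(x,y)\mapsto y-x$, has fiber $z_x$ over $x$. Since $A$ is its own Albanese variety, we obtain the following form of the theorem of the square:
\begin{equation}\label{E:square}
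\sum n_j=0\ \text{ and }\ \sum n_jx_j=0\ \text{ in } A(k)\quad\Longrightarrow\quad \sum n_jz_{x_j}\in\A^i_{\Alb}(A).
\end{equation}
In particular, the map
\[
\psi_z:A(k)\longrightarrow \A^i(A)/\A^i_{\Alb}(A),\qquad x\longmapsto z_x-z,
\]
is a homomorphism. It is additive in $z$, and it does not change when $z$ is replaced by a translate.

\begin{lem}\label{L:dense}
If the kernel of $\psi_z$ is Zariski dense in $A$, then $z_x-z\in\A^i_{\ab}(A)$ for every $x\in A(k)$.
\end{lem}

\begin{proof}
Let $\phi:\A^i(A)\to B(k)$ be regular. Then $x\mapsto\phi(z_x-z)$ is a morphism $A\to B$. It vanishes on $\ker\psi_z$ by Proposition \ref{P:formal}(1), and hence everywhere.
\end{proof}

\subsection{Trigonal curves}

Let $(C,o)$ be a pointed curve of positive genus, with Jacobian $J$. We identify $C$ with its image under $\iota:Q\mapsto\mathcal O_C(Q-o)$, and we set $\gamma=C-C^-$. By the preceding remarks, $\psi_\gamma$ does not depend on $o$.

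Modulo algebraic equivalence, the next identity is the trigonal case of the relations of \cite{CvG}. We give a proof because we need to keep track of the translations.

\begin{lem}\label{L:trigonal}
Let $f:C\to\PP^1$ have degree $3$, let $Q_1+Q_2+Q_3$ be a fiber of $f$, and set $w=\sum\iota(Q_j)\in J(k)$. Then
\[
[2]_*C+2\,(C^-)_w=2\sum_{j=1}^3C_{\iota(Q_j)}\qquad\text{in }\CH_1(J).
\]
\end{lem}

\begin{proof}
The map $f$ is separable, since its degree is prime and $C$ is not rational. The divisor $(f\times f)^*\Delta_{\PP^1}=C\times_{\PP^1}C$ is finite and generically \'etale over $\PP^1$. It is thus equal to $\Delta_C+R$, where $R$ is the closure of the set of ordered pairs of distinct points in an unramified fiber. With $D=Q_1+Q_2+Q_3$, the decomposition of the diagonal of $\PP^1$ gives
\[
\Delta_C+R=D\times C+C\times D\qquad\text{in }\CH_1(C\times C).
\]
We push this forward along $s:C\times C\to J$, $(Q,Q')\mapsto\iota(Q)+\iota(Q')$. The right side becomes $2\sum C_{\iota(Q_j)}$, and $\Delta_C$ becomes $[2]_*C$. Over the unramified fibers, the map $r$ sending a point of $R$ to the third point of its fiber is an \'etale double cover of an open subset of $C$, and $s=w-\iota\circ r$ there. Therefore $s_*R=2(C^-)_w$.
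\end{proof}

\begin{pro}\label{P:twopencils}
Let $f,f':C\to\PP^1$ both have degree $3$, and let $b\in J(k)$ be the class of $f^*\mathcal O(1)\otimes f'^*\mathcal O(-1)$. Then $\psi_\gamma(2b)=0$.
\end{pro}

\begin{proof}
Write the identity of Lemma \ref{L:trigonal} for $f$ and for $f'$, and subtract. The term $[2]_*C$ cancels, leaving
\[
2(C^-)_w-2(C^-)_{w'}=2\sum_jC_{\iota(Q_j)}-2\sum_jC_{\iota(Q'_j)}.
\]
Since $w-w'=b$, it follows from \eqref{E:square} that the left side represents $\psi_{C^-}(2b)$ and the right side represents $\psi_C(2b)$.
\end{proof}

\begin{rem}
A general curve of genus $4$ has exactly two trigonal pencils. Their difference $b$ defines the normal function studied by Griffiths in \cite[\S 6(d)]{griffiths}. Verni \cite{verni} has recently used its exterior square to study zero-cycles on $C\times C$.
\end{rem}

\section{Albanese equivalence: curves of genus four}\label{S:genus4}

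Proposition \ref{P:twopencils} gives a lower bound for the kernel of $\psi_\gamma$. We now give an upper bound, for curves of genus $4$ satisfying a few genericity conditions. We then show that such curves exist over every infinite finitely generated field.

\subsection{The primitive Ceresa class}\label{S:primitive}

Let $(C,o)$ be a pointed curve of genus $4$ over a field $F$, with Jacobian $J$, and set $V=V_\ell J$. The group $G_F$ acts on $V$ through $\GSp(V)$, and on $\Ql(1)$ through the similitude character. Poincar\'e duality gives identifications
\[
H^{8-j}(\overline J,\Ql(3))=\ext{j}V(-1).
\]
The class $\theta\in\ext2V(-1)$ of the curve $C$ spans the line of $\GSp(V)$-invariants. We put
\[
L=\ext3V(-1)\big/(\theta\wedge V),\qquad P=\ext4V(-1)\big/\big(\theta\wedge\ext2V\big).
\]
These are representations of $\GSp(V)$, of dimensions $48$ and $42$, and both are irreducible under $\Symp(V)$ \cite[Thm.~17.5]{FH}. The wedge product induces a surjective pairing $L\otimes V\to P$.

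The Ceresa cycle $\gamma\in\CH^3(J)$ is homologically trivial, because $[-1]$ acts trivially on cohomology of even degree. We denote by
\[
\nu(C)\in H^1(F,L)
\]
the image of $\cl^1(\gamma)\in H^1(F,\ext3V(-1))$, as in \cite{HM}.

\begin{dfn}[$\ell$-general curve]\label{D:general}
Let $F$ be a finitely generated field, and let $C\subseteq\PP^1\times\PP^1$ be a pointed curve of bidegree $(3,3)$ over $F$, so that $C$ has genus $4$. We say that $C$ is \emph{$\ell$-general} if:
\begin{enumerate}[(i)]
\item the Zariski closure of the image of $G_F$ in $\GSp(V)$ contains $\Symp(V)$;
\item the point $b=\mathcal O_C(1,-1)$ of $J(F)$ has infinite order;
\item the class $\nu(C)$ is nonzero;
\item in positive characteristic, $J$ is ordinary.
\end{enumerate}
\end{dfn}

\begin{rem}\label{R:basechange}
Let $K/F$ be a finitely generated extension. Each of the four conditions holds over $F$ if and only if it holds over $K$. For (i) and (iii) this follows from Lemma \ref{L:res} and the connectedness of $\Symp(V)$. In particular, (i) implies that $V$ and $P$ are irreducible representations of $G_K$ for every such $K$, and so $J$ is geometrically simple.
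\end{rem}

\subsection{Main theorem}

\begin{teo}\label{T:main}
Let $C$ be an $\ell$-general curve over a finitely generated field $F$, and let $k\supseteq F$ be algebraically closed. Consider the homomorphism $\psi_\gamma:J(k)\to\A^3(J_k)/\A^3_{\Alb}(J_k)$.
\begin{enumerate}
\item Its image is contained in $\A^3_{\ab}(J_k)/\A^3_{\Alb}(J_k)$.
\item Its kernel is Zariski dense in $J_k$.
\item If $x\notin J(F^{\alg})$, then $\psi_\gamma(x)$ has infinite order.
\end{enumerate}
\end{teo}

The first two assertions follow quickly from Section \ref{S:relations}. The third is proved by comparing two computations of $\cl^2$, given in Lemmas \ref{L:vanish} and \ref{L:nonvanish}.

\subsubsection{Proof of (1) and (2) in Theorem \ref{T:main}}
The two projections $C\to\PP^1$ have degree $3$, so $\ker\psi_\gamma$ contains $2b$ by Proposition \ref{P:twopencils}. This point has infinite order and $J_k$ is simple, so its multiples are Zariski dense. This proves (2), and (1) follows from Lemma \ref{L:dense}.

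\subsubsection{Proof of (3) in Theorem \ref{T:main}}
For a finitely generated extension $K/F$ and a class $z\in\Fil^2\CH^3(J_K)$, let
\[
\delta(z)\in H^2(K,P)
\]
be the image of $\cl^2(z)\in H^2(K,\ext4V(-1))$.

\begin{lem}\label{L:vanish}
Let $K/F$ be finitely generated, let $T$ be a variety over $K$, and let $Z\in\CH^3(T\times J_K)$. If $\beta$ is a zero-cycle of degree zero on $T$ with trivial Albanese class, then $Z_*\beta\in\Fil^2\CH^3(J_K)$ and $\delta(Z_*\beta)=0$.
\end{lem}

\begin{proof}
Let $n=\dim T$. By property (A3) of Appendix \ref{S:AJ}, the class of $\beta$ lies in $\Fil^2\CH^n(T)$. By (A1), $Z_*\beta$ lies in $\Fil^2$, and $\delta(Z_*\beta)$ is the image of $\cl^2(\beta)$ under the map of representations
\[
\rho:\ H^2(\overline T,\Ql)^\vee=H^{2n-2}(\overline T,\Ql(n))\xrightarrow{\ Z_*\ }\ext4V(-1)\longrightarrow P.
\]
We show that $\rho=0$. As $P$ is irreducible under $G_K$, it is enough to show that $\rho$ is not surjective.

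Suppose first that $K$ has characteristic zero, and embed it in $\CC$. Then $\rho$ is obtained by extension of scalars from a morphism of rational Hodge structures $H_2(T(\CC),\QQ)\to P_\QQ$, where $P_\QQ$ is the quotient of $H_4(J(\CC),\QQ)(-1)$ by the image of $H_2(J(\CC),\QQ)$. The second homology group of a variety involves only the Hodge types $(-2,0)$, $(-1,-1)$ and $(0,-2)$. On the other hand, $H_4(J(\CC),\QQ)(-1)$ has a nonzero component of type $(-3,1)$, because $J$ has a nonzero holomorphic $4$-form. This component survives in $P_\QQ$ and is not in the image.

Suppose now that $K$ has characteristic $p$. Choose a normal finitely generated $\FF_p$-algebra with fraction field $K$, over which $T$ extends to a smooth projective scheme and $J_K$ extends to an abelian scheme with ordinary fibers. Consider the arithmetic Frobenius at a closed point, with residue field $\FF_q$. Its eigenvalues on $H^2(\overline T,\Ql)^\vee$ and on $\ext2V$ are algebraic integers \cite[Thm.~1.6]{deligne}. By ordinarity, four of its eigenvalues $\alpha_1,\dots,\alpha_4$ on $V$ are units at a given place above $p$. The eigenvalue $\alpha_1\alpha_2\alpha_3\alpha_4/q$ on $\ext4V(-1)$ is therefore not an algebraic integer. It occurs in $P$, and not in the source of $\rho$.
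\end{proof}

\begin{lem}\label{L:nonvanish}
Let $K/F$ be finitely generated, and let $x\in J(K)$ be a point that is not algebraic over $F$. Then $\gamma_x-\gamma\in\Fil^2\CH^3(J_K)$ and $\delta(\gamma_x-\gamma)\ne0$.
\end{lem}

\begin{proof}
By formula \eqref{E:translate} of Appendix \ref{S:AJ}, the class lies in $\Fil^2$ and
\[
\delta(\gamma_x-\gamma)=\pm\,\nu(C)\cup\kappa(x).
\]
To prove that this is nonzero we may replace $F$ and $K$ by finite extensions, by Remark \ref{R:basechange}. Using \cite[Thm.~4.1]{deJong}, we may thus assume that $K$ is the function field of a smooth projective geometrically connected variety $S$ over $F$. The point $x$ extends to a morphism $S\to J$, which is not constant.

It remains to check the hypotheses of Lemma \ref{L:cup}. Since $J$ is geometrically simple, the homomorphism $\Alb(S)\to J$ induced by $x$ is surjective. By Poincar\'e reducibility it has a section up to isogeny, which we may assume to be defined over $F$. This gives (a). The map $e:L\to V^\vee\otimes P$ is $\GSp(V)$-equivariant and nonzero. It is injective because $L$ is irreducible, and it splits because $\GSp(V)$ is reductive. This gives (b). Finally, a vector of $P(-1)$ fixed by an open subgroup of $G_F$ is fixed by $\Symp(V)$, and so is zero. This gives (c). As $\nu(C)\neq 0$, the cup product is nonzero.
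\end{proof}

Now let $x\in J(k)$, and suppose that for some integer $m\ne0$ we have
\[
m(\gamma_x-\gamma)=\sum_j (Z_j)_*\beta_j\qquad\text{in }\CH^3(J_k),
\]
with $(T_j,Z_j,\beta_j)$ as in Definition \ref{D:alb}. There is a finitely generated extension $K$ of $F$ in $k$ over which $x$, the triples $(T_j,Z_j,\beta_j)$ and the Albanese maps of the $T_j$ are defined, and such that the equality holds in $\CH^3(J_K)$. By Lemma \ref{L:vanish} we get $m\,\delta(\gamma_x-\gamma)=0$ in the $\Ql$-vector space $H^2(K,P)$. By Lemma \ref{L:nonvanish}, the point $x$ is algebraic over $F$. Theorem \ref{T:main} is proved.

\subsection{Existence of $\ell$-general curves}

Let $F$ be a finitely generated field. The divisors of bidegree $(3,3)$ on $\PP^1\times\PP^1$ passing through $o=(0,0)$ form a projective space $\PP^{14}$ over $F$. Let $U\subseteq\PP^{14}$ be the open set of smooth ones.

\begin{lem}\label{L:generic}
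The generic curve of this family, over $F(U)$, is $\ell$-general.
\end{lem}

\begin{proof}
The image of $U$ in the moduli stack $\mathcal M_{4,1}$ is the nonempty open set of non-hyperelliptic curves whose canonical model lies on a smooth quadric. Since $\mathcal M_{4,1}$ is irreducible, Remark \ref{R:basechange} allows us to check (i), (iii) and (iv) on any model of the generic pointed curve of genus $4$ over a finitely generated field. Condition (i) then follows from the geometric irreducibility of the moduli spaces of curves with symplectic level-$\ell^n$ structure \cite[\S 5]{DM}. Condition (iii) is Proposition \ref{P:ceresa}. Condition (iv) holds because the generic curve is ordinary (e.g., \cite[Thm.~2.3]{FvdG}).

For (ii), fix $n\ge1$. By semicontinuity it suffices to find one member $C_0$ of $\PP^{14}$, over some extension of $F$, with $H^0(C_0,\mathcal O(n,-n))=0$. Let $u=u_1/u_0$ and $v=v_1/v_0$ be the coordinates on the two factors, and let $t$ be an indeterminate. Take for $C_0$ the union of the three rational curves $v=cu$, for $c\in\{1,t,t^2\}$. All three pass through $(0,0)$ and $(\infty,\infty)$. The rational sections
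\[
e_0=(u_0/v_0)^n,\qquad e_\infty=(u_1/v_1)^n
\]
trivialize $\mathcal O(n,-n)$ on $C_0\smallsetminus\{(\infty,\infty)\}$ and on $C_0\smallsetminus\{(0,0)\}$ respectively, and $e_0=c^ne_\infty$ on the component $v=cu$. A global section therefore restricts to $a_ce_0$ on that component, for some constant $a_c$. Evaluation at $(0,0)$ shows that the $a_c$ are all equal. Evaluation at $(\infty,\infty)$ shows that the $c^na_c$ are all equal. Hence the $a_c$ vanish, and so does the section, as $C_0$ is reduced.
\end{proof}

To descend from $F(U)$ to $F$ we use Serre's form of Hilbert's irreducibility theorem.

\begin{pro}\label{P:exist}
Over every infinite finitely generated field $F$ there is an $\ell$-general curve.
\end{pro}

\begin{proof}
In positive characteristic, shrink $U$ so that all its members are ordinary. By property (A4) of Appendix \ref{S:AJ}, the classes $\nu$ and $\kappa(b)$ of the members of $U$ are the specializations of two extensions of representations of $\pi_1(U)$,
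\[
0\to L\to E\to\Ql\to0,\qquad 0\to V\to E'\to\Ql\to0 .
\]
Neither extension splits, by Lemma \ref{L:generic}. Let $\mathcal G$ be the image of $\pi_1(U)$ in $\operatorname{GL}(E\oplus E')$. It is a compact $\ell$-adic Lie group, so its Frattini subgroup $\Phi$ is open \cite[\S 10.6]{serre}. The field $F$ is Hilbertian \cite[Thm.~13.4.2]{FJ} and $U$ is open in a projective space. Hence there is a point of $U(F)$ for which $G_F\to\mathcal G/\Phi$ is surjective. Then $G_F\to\mathcal G$ is surjective as well. So the corresponding curve satisfies (i), and neither extension splits over $G_F$, which gives (ii) and (iii).
\end{proof}

\begin{rem}\label{R:verygeneral}
A complex curve of genus $4$ whose moduli point lies on no proper closed subvariety defined over $\QQ$ is a base change of the generic curve over $\QQ(U)$. So for a very general complex curve of genus $4$, all translates of the Ceresa cycle are abelian equivalent, while the set of $x$ for which $\gamma_x$ is Albanese equivalent to $\gamma$ is countably infinite.
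\end{rem}

\subsection{Consequences}

\begin{cor}\label{C:allcodim}
Let $F$ be an infinite finitely generated field, and let $k\supseteq F$ be algebraically closed with $k\ne F^{\alg}$. For $3\le i\le d-1$ there is an abelian variety $X$ of dimension $d$ over $F$ such that the rank of $\A^i_{\ab}(X_k)/\A^i_{\Alb}(X_k)$ is the cardinality of $k$.
\end{cor}

\begin{proof}
The rank is clearly at most the cardinality of $k$. Let $C$ be an $\ell$-general curve over $F$, and consider first $X=J$ and $i=3$. By Theorem \ref{T:main}, the torsion-free group $J(k)/J(F^{\alg})$ is a subquotient of $\A^3_{\ab}(J_k)/\A^3_{\Alb}(J_k)$. If $k$ is uncountable, this group has the cardinality of $k$, and we are done.

If $k$ is countable, we must show that $J(k)/J(F^{\alg})$ has infinite rank. Otherwise there is a finitely generated extension $K$ of $F^{\alg}$ in $k$ such that every $x\in J(k)$ has a nonzero multiple in $J(K)$. Then $k$ is an algebraic closure of $K$, and $K\ne F^{\alg}$. The torsion points of $J$ are defined over $F^{\alg}$, so for each $x$ the map $\sigma\mapsto\sigma x-x$ is a homomorphism on $\Aut(k/K)$. Commutators in $\Aut(k/K)$ thus act trivially on $J(k)$. They then act trivially on $k$, because $C(k)\subseteq J(k)$ surjects onto $\PP^1(k)$. This is absurd, since the absolute Galois group of a function field is not abelian.

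In general, let $E$ be an elliptic curve over $F$, and set $X=J\times E^{i-3}\times E^{d-1-i}$. The map
\[
\CH^3(J_k)\longrightarrow\CH^i(X_k),\qquad z\longmapsto z\times[0]\times E^{d-1-i},
\]
is induced by a correspondence. It has a left inverse induced by a correspondence, namely restriction to $J\times E^{i-3}\times\{0\}$ followed by push-forward to $J$. By Proposition \ref{P:formal}(2), it embeds $\A^3_{\ab}(J_k)/\A^3_{\Alb}(J_k)$ in $\A^i_{\ab}(X_k)/\A^i_{\Alb}(X_k)$.
\end{proof}

\begin{cor}\label{C:noscheme}
In the situation of Theorem \ref{T:main}, assume that $k\ne F^{\alg}$. Then there is no injection of $\A^3(J_k)/\A^3_{\Alb}(J_k)$ into the set of $k$-points of a $k$-scheme $Y$ under which families of cycles induce morphisms to $Y$.
\end{cor}

\begin{proof}
The morphism $J_k\to Y$ induced by $\psi_\gamma$ would be constant, by Theorem \ref{T:main}(2). This contradicts Theorem \ref{T:main}(3).
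\end{proof}

\begin{rem}\label{R:closure}
Over $\CC$, let $D^i(X)\subseteq\A^i(X)$ be the group of classes of cycles lying in the closure, for the Chow topology, of the rationally trivial cycles. It lies between $\A^i_{\Alb}(X)$ and $\A^i_{\ab}(X)$; see \cite[Thm.~1.2, (2.4) and \S 2.2]{CH}. For an $\ell$-general curve, the set of $x\in J(\CC)$ with $\gamma_x-\gamma\in D^3(J_\CC)$ is then an infinite closed subgroup of a compact torus, and so is uncountable. By Theorem \ref{T:main}(3), the inclusion $\A^3_{\Alb}(J_\CC)\subseteq D^3(J_\CC)$ is therefore already strict.
\end{rem}

\begin{rem}\label{R:sharp}
We indicate why Theorem \ref{thA} is not expected to hold without its hypotheses. Over $\overline{\FF}_p$ the group $\A^i(X)$ is torsion. Over $\overline\QQ$, the conjecture of Beilinson and Bloch on the injectivity of the Abel--Jacobi map predicts that $\A^i_{\ab}(X)$ is torsion. Finally, let $k=\CC$ and $i=2$, and let $j:S\hookrightarrow X$ be a smooth surface cut out by hyperplanes. The Lefschetz standard conjecture would provide a correspondence $\Lambda$ from $S$ to $X$ such that $\Lambda_*j^*$ is the identity on $H^2(X,\QQ)$. The Bloch--Beilinson conjectures would then imply that $z=\Lambda_*j^*z$ modulo torsion for every $z\in\A^2_{\ab}(X)$. Since $j^*z$ has trivial Albanese class, a nonzero multiple of $z$ would lie in $\A^2_{\Alb}(X)$.
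\end{rem}

\appendix

\section{A review of $\ell$-adic Abel--Jacobi maps}\label{S:AJ}

Let $X$ be a variety over a field $K$. Jannsen \cite{jannsen88} defines a cycle class map from $\CH^i(X)$ to the continuous \'etale cohomology group $H^{2i}(X,\Ql(i))$. The Hochschild--Serre spectral sequence for this cohomology degenerates at $E_2$, as a consequence of the hard Lefschetz theorem. One obtains a decreasing filtration with $\Fil^0\CH^i(X)=\CH^i(X)$, together with homomorphisms
\[
\cl^a:\Fil^a\CH^i(X)\longrightarrow H^a\big(K,H^{2i-a}(\overline X,\Ql(i))\big),\qquad \ker\cl^a=\Fil^{a+1}\CH^i(X).
\]
We use the following standard properties. For the first three, see \cite[\S\S 3, 6]{jannsen88}, \cite[\S 2]{jannsen94} and \cite{raskind}. The last is obtained by using the Leray spectral sequence of the family in place of the Hochschild--Serre spectral sequence; compare \cite[\S 4.1]{HM}.
\begin{enumerate}
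\item[(A1)] The filtration and the maps $\cl^a$ are compatible with extensions of $K$ and with the action of correspondences.
\item[(A2)] If $z\in\Fil^a$ and $z'\in\Fil^{a'}$, then $z\times z'\in\Fil^{a+a'}$ and $\cl^{a+a'}(z\times z')=\pm\cl^a(z)\cup\cl^{a'}(z')$.
\item[(A3)] For a zero-cycle of degree zero (resp.\ an algebraically trivial divisor), $\cl^1$ is, up to sign, the Kummer class of its image in the Albanese (resp.\ Picard) variety.
\item[(A4)] Let $\mathcal X\to M$ be a smooth projective family over a smooth connected $K$-scheme of finite type, and let $Z\in\CH^i(\mathcal X)$ be homologically trivial on the geometric fibers. Then the classes $\cl^1(Z_m)$, for the field-valued points $m$ of $M$, are the pull-backs of a single class in $H^1(\pi_1(M),H^{2i-1}(\overline{\mathcal X}_m,\Ql(i)))$.
\end{enumerate}

Let $J$ be an abelian fourfold over $K$, let $V=V_\ell J$, and let $x\in J(K)$. For $z\in\Fil^a\CH^3(J)$, the class $z_x-z$ is the push-forward of $z\times([x]-[0])$ under the addition map. On homology, addition induces the wedge product of the exterior algebra of $V$. So (A1)--(A3) give $z_x-z\in\Fil^{a+1}\CH^3(J)$ and
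\begin{equation}\label{E:translate}
\cl^{a+1}(z_x-z)=\pm\cl^a(z)\cup\kappa(x)\qquad\text{in }H^{a+1}\big(K,\ext{a+3}V(-1)\big),
\end{equation}
where the cup product is taken with respect to the wedge product.

\section{Ceresa's degeneration argument}\label{S:Ceresa}

The following result is well known in characteristic zero; see \cite{HM}. Since we need it in all characteristics, we include a proof. The method, degeneration to a reducible curve, is that of Ceresa \cite{ceresa}.

\begin{pro}\label{P:ceresa}
Let $F_0$ be a prime field, and let $(C,o)$ be a model, over a finitely generated field, of the generic point of $\mathcal M_{4,1}$ over $F_0$. Then $\nu(C)\ne0$.
\end{pro}

\begin{proof}
Choose pointed curves $(C_1,Q_1)$ and $(C_2,Q_2)$ of genus $2$, over a finitely generated extension $K$ of $F_0$, such that the point $y=\mathcal O(2Q_1)\otimes\omega_{C_1}^{-1}$ has infinite order. For instance, take $Q_1$ to be the generic point of a fixed curve. Embed $C_j$ in its Jacobian $J_j$ using $Q_j$. Set $\gamma_j=C_j-C_j^-$ and $V_j=V_\ell J_j$, and let $\theta_j\in\ext2V_j(-1)$ be the class of $C_j$. The curve $C_1$ is a principal polarization of $J_1$, and the hyperelliptic involution shows that $C_1^-$ is its translate by $y$. Hence $\gamma_1$ has infinite order in $\Pic^0(J_1)$, and by (A3)
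\[
\cl^1(\gamma_1)\ne0\qquad\text{in }H^1\big(K,\ext3V_1(-1)\big).
\]

Let $C_0$ be the stable curve obtained by gluing $Q_1$ to $Q_2$, marked at a further point $o\in C_1$. After enlarging $K$, this is the fiber at a point $m\in M(K)$ of the universal curve $\mathcal C\to M$ over a connected affine \'etale chart of the compact type locus of $\overline{\mathcal M}_{4,1}$. The relative Jacobian $\mathcal J\to M$ is an abelian scheme, with fiber $J_1\times J_2$ at $m$. Since $\mathcal C$ is regular, the map $Q\mapsto\mathcal O(Q-o)$ on the smooth fibers extends to a morphism $\iota:\mathcal C\to\mathcal J$ \cite[\S 8.4, Cor.~6]{BLR}. On $C_1$ it is given by $Q\mapsto(Q-o,0)$. On $C_2$, after twisting $\mathcal O(Q-o)$ by the boundary divisor of $\mathcal C$ containing $C_2$, one finds $Q\mapsto(Q_1-o,Q-Q_2)$. Thus $\iota_*C_0$ is a translate of $C_1\times[0]+[0]\times C_2$.

We apply (A4) to the cycle $\iota_*\mathcal C-[-1]_*\iota_*\mathcal C$, and project to $L$. This gives a class $\nu\in H^1(\pi_1(M),L)$. At the point $m$ we have $V=V_1\oplus V_2$ and $\theta=\theta_1+\theta_2$. By \eqref{E:translate} with $a=0$, translating the curve changes $\cl^1$ of its Ceresa cycle by a class coming from $\theta\wedge V$. So $m^*\nu$ is the image in $H^1(K,L)$ of
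\[
\mu=\cl^1(\gamma_1)+\cl^1(\gamma_2),
\]
a nonzero class with coefficients in the first two summands of
\[
\ext3V(-1)=\ext3V_1(-1)\oplus\ext3V_2(-1)\oplus\big(\ext2V_1(-1)\otimes V_2\big)\oplus\big(\ext2V_2(-1)\otimes V_1\big).
\]
Suppose that $m^*\nu=0$. Then $\mu=\theta\wedge(\eta_1+\eta_2)$ with $\eta_j\in H^1(K,V_j)$. The last two summands give $\theta_1\otimes\eta_2=0$ and $\theta_2\otimes\eta_1=0$. Since $\Ql\theta_j$ is a direct summand of the representation $\ext2V_j(-1)$, we get $\eta_1=\eta_2=0$. Hence $\mu=0$, which is a contradiction.

Therefore $\nu\ne0$. The absolute Galois group of the function field of $M$ surjects onto $\pi_1(M)$, so $\nu$ remains nonzero at the generic point of $M$. Any two models of the generic pointed curve become isomorphic over a common finitely generated extension, and we conclude by Lemma \ref{L:res}.
\end{proof}

\end{document}
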